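\documentclass[hidelinks,12pt,a4paper]{article}
\usepackage[top=30mm,bottom=30mm,inner=20mm,outer=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Mink}{\mathbb{R}^{1,1}}
\newcommand{\bp}{\bar p}
\newcommand{\bq}{\bar q}
\newcommand{\bg}{\bar\gamma}
\newcommand{\hx}{\hat x}
\newcommand{\hy}{\hat y}
\newcommand{\hz}{\hat z}
\newcommand{\hw}{\hat w}
\newcommand{\hhm}{\hat m}
\newcommand{\ho}{\hat o}

\title{Ptolemaic spacetimes via the first variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

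\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rott, Xu and Zanardini that, on a globally hyperbolic spacetime, the Lorentzian Ptolemy inequality is equivalent to global non-positive curvature. When two of the four points merge, the Ptolemy inequality turns into hinge comparison for hinges of any size. The proof therefore needs neither the curvature tensor nor a globalisation theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

The classical inequality of Ptolemy bounds the product of the diagonals of a Euclidean quadrilateral $ABCD$ in terms of its sides:
\[
\overline{AC}\cdot\overline{BD}\leq \overline{AB}\cdot\overline{CD}+\overline{AD}\cdot\overline{BC}\,.
\]
In metric geometry it is closely tied to non-positive curvature. Kay \cite{Kay} related its local validity on a Riemannian manifold to the sign of the sectional curvature, and Buckley, Falk and Wraith \cite{BFW} showed that a complete Riemannian manifold satisfies it exactly when it is CAT(0). Foertsch, Lytchak and Schroeder \cite{FLS} proved the same equivalence for Busemann convex spaces.

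Rott, Xu and Zanardini recently introduced a Lorentzian version of the inequality, in which time separations replace distances and the sign is reversed. Their main result is the following \cite[Theorems 1.1 and 4.7]{RXZ}.

\begin{theorem}\label{thm: main}
For a globally hyperbolic spacetime $(M,g)$ the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is Ptolemaic;
\item[(ii)] $M$ is globally non-positively curved.
\end{itemize}
\end{theorem}

The proof in \cite{RXZ}, the only earlier one known to us, goes from (i) to (ii) in three stages. First, the timelike sectional curvature is bounded pointwise, using the equality case of the inequality in Minkowski space, strict hinge comparison between model spaces, and the comparison theorems of \cite{Harris,BKOR}. Next, a cut locus argument shows that $M$ is future one-connected. Finally, the bound is globalised by means of the Lorentzian Cartan--Hadamard theorem of Er\"os and Gieger \cite{EG}.

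All three stages can be avoided, because the Ptolemy inequality is global to begin with. Take pairwise timelike related points $m$, $p=\exp_m(P)$ and $q=\exp_m(Q)$, and let the fourth point approach $m$ from a timelike direction. For the best choice of direction, the first-order term of the inequality reads
\[
\ell(p,q)^2\leq g(P-Q,P-Q)\,.
\]
This is hinge comparison, with no restriction on the size of the hinge (Proposition \ref{prop: hinge}). Triangle comparison follows by averaging two such inequalities. The converse implication only needs the Ptolemy inequality in the Minkowski plane, where it is an instance of the Cauchy--Schwarz inequality. We quote nothing beyond basic causality theory and the Gauss lemma.

The new step is the passage from the Ptolemy inequality to hinge comparison. The supporting arguments adapt known ideas, which are credited where they occur and are proved in full.

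\section{Preliminaries}

Our conventions are those of \cite{RXZ}. Throughout, $(M,g)$ is a smooth globally hyperbolic spacetime of signature $(+,-,\dots,-)$, with causal relation $\leq$, timelike relation $\ll$ and time separation $\ell\geq0$. The same symbols are used in the Minkowski plane $\Mink$. We need the following textbook facts, see \cite{BEE,Min,ONeill}.
\begin{itemize}
\item[(F1)] The relation $\ll$ is open, transitive and irreflexive, and $x\ll y$ holds if and only if $\ell(x,y)>0$. For $x\leq y\leq z$ we have the reverse triangle inequality $\ell(x,z)\geq\ell(x,y)+\ell(y,z)$.
\item[(F2)] The function $\ell$ is finite and continuous. Any $x\ll y$ are joined by a causal curve of length $\ell(x,y)$, and every such curve is a timelike geodesic up to parametrisation. It is called a maximising geodesic and is denoted by $[x,y]$. Uniqueness is not assumed.
\end{itemize}

To treat both time orientations at once, put
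\[
\rho(p,q):=\max\{\ell(p,q),\ell(q,p)\}\,,
\]
and call $p,q$ \emph{timelike related} if $\rho(p,q)>0$. For a vector $v$ we abbreviate $v^2:=g(v,v)$, which may be negative, and we write $\|v\|:=\sqrt{v^2}$ if $v$ is timelike. We say that $P\in T_mM$ \emph{points to} $p$ if $t\mapsto\exp_m(tP)$, $t\in[0,1]$, is a future- or past-directed maximising timelike geodesic ending at $p$. In that case $\|P\|=\rho(m,p)$. The third fact is local.
\begin{itemize}
\item[(F3)] Every $m\in M$ has a neighbourhood $V$ with the following property. If $R\in T_mM$ points to $r\in V$, then $\rho(\cdot,r)$ is smooth near $m$ and its differential at $m$ is $-g(R,\cdot)/\|R\|$.
\end{itemize}
Indeed, let $U$ be a convex normal neighbourhood of $m$. Globally hyperbolic spacetimes are strongly causal, so there is an open set $V\ni m$ such that causal curves with endpoints in $V$ stay in $U$. Then $\rho(\cdot,r)=\|\exp_r^{-1}(\cdot)\|$ near $m$, and (F3) is the Gauss lemma \cite[Chapter 5]{ONeill}.

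Expanding the squares, one obtains Stewart's identity
\begin{equation}\label{eq: Stewart}
\bigl(P-(1-t)A-tB\bigr)^2=(1-t)(P-A)^2+t(P-B)^2-t(1-t)(B-A)^2
\end{equation}
for $t\in[0,1]$ and all $P,A,B$ in $\Mink$ or in $T_mM$.

A \emph{timelike triangle} $\Delta(x,y,z)$ consists of points $x\ll y\ll z$ and maximising geodesics $[x,y]$, $[y,z]$, $[x,z]$. Any numbers $a,b>0$ and $c\geq a+b$ occur as the respective side lengths of a timelike triangle in $\Mink$, whose vertices are collinear exactly when $c=a+b$. In particular, each timelike triangle in $M$ has a \emph{comparison triangle} $\Delta(\bar x,\bar y,\bar z)$ in $\Mink$ with the same side lengths. For a point $p$ on a given side, the \emph{comparison point} $\bp$ divides the corresponding side in the same ratio.

\begin{definition}[Global non-positive curvature]\label{def: npc}
The spacetime $M$ is globally non-positively curved if
\begin{equation}\label{eq: comparison}
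\ell(p,q)\geq\ell(\bp,\bq)
\end{equation}
for every timelike triangle in $M$ and all points $p,q$ on its sides.
\end{definition}

This is \cite[Definition 2.5]{RXZ} with $K=0$ and $U=M$. The two further requirements made there, continuity of $\ell$ and existence of maximising geodesics, hold by (F2).

\section{The Ptolemy inequality}

In this section we recall the inequality from \cite[Definition 3.1]{RXZ} and verify it in the Minkowski plane.

\begin{definition}[Ptolemaic spacetime]
The spacetime $M$ is Ptolemaic if all $x\leq y\leq z\leq w$ in $M$ satisfy
\begin{equation}\label{eq: Ptolemy}
\ell(x,z)\,\ell(y,w)\geq\ell(x,y)\,\ell(z,w)+\ell(x,w)\,\ell(y,z)\,.
\end{equation}
\end{definition}

\begin{remark}[Time reversal and timelike quadruples]\label{rem: timelike}
The condition is unchanged if the time orientation is reversed. Moreover, it suffices to check it for $x\ll y\ll z\ll w$. Given $x\leq y\leq z\leq w$, use (F1) to choose successively $w'\gg w$, then $z'$ with $z\ll z'\ll w'$, then $y'$ with $y\ll y'\ll z'$, each arbitrarily close to the original point. Then $x\ll y'\ll z'\ll w'$, and \eqref{eq: Ptolemy} passes to the limit by (F2).
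\hfill$\blacksquare$
\end{remark}

The next lemma is the planar case of the inequality in \cite[Lemma 3.11]{RXZ}, which is proved there by inversion.

\begin{lemma}[The Minkowski plane]\label{lem: plane}
The spacetime $\Mink$ is Ptolemaic.
\end{lemma}

\begin{proof}
In null coordinates, $p\ll q$ means $p^\pm<q^\pm$, and then $\ell(p,q)^2=(q^+-p^+)(q^--p^-)$. For $x\ll y\ll z\ll w$, the positive numbers
\[
\alpha^\pm:=(y^\pm-x^\pm)(w^\pm-z^\pm)\,,\qquad \beta^\pm:=(w^\pm-x^\pm)(z^\pm-y^\pm)
\]
satisfy $\alpha^\pm+\beta^\pm=(z^\pm-x^\pm)(w^\pm-y^\pm)$. Thus \eqref{eq: Ptolemy} is the Cauchy--Schwarz inequality
\[
\sqrt{(\alpha^++\beta^+)(\alpha^-+\beta^-)}\geq\sqrt{\alpha^+\alpha^-}+\sqrt{\beta^+\beta^-}\,.\qedhere
\]
\end{proof}

\section{Ptolemaic spacetimes}

The first subsection proves that (ii) implies (i) in Theorem \ref{thm: main}. The other two, which do not depend on it, prove that (i) implies (ii).

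\subsection{From non-positive curvature to the Ptolemy inequality}

As for CAT(0) spaces \cite[Section 2]{FLS}, and as in \cite[Proposition 4.1]{RXZ}, we compare with a planar quadrilateral. We arrange it as in the four-point condition of Beran and Rott \cite{BR}. Its diagonals then always meet, so Alexandrov's lemma is not needed.

\begin{proposition}[Triangle comparison gives the Ptolemy inequality]\label{prop: npc}
If $M$ is globally non-positively curved, then it is Ptolemaic.
\end{proposition}

\begin{proof}
By Remark \ref{rem: timelike} we may take $x\ll y\ll z\ll w$. We have to show that
\[
\ell(y,w)\geq\lambda:=\frac{\ell(x,y)\,\ell(z,w)+\ell(x,w)\,\ell(y,z)}{\ell(x,z)}\,.
\]
By the reverse triangle inequality we may assume $\lambda>\ell(y,z)+\ell(z,w)$. Take a comparison triangle $\Delta(\hx,\hy,\hz)$ for $\Delta(x,y,z)$ and a point $\hw\gg\hz$ with
\[
\ell(\hz,\hw)=\ell(z,w)\,,\qquad\ell(\hy,\hw)=\lambda\,.
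\]
Place $\hy,\hz$ on the time axis, $\hx$ in the closed right half-plane and $\hw$ in the open right half-plane. Lemma \ref{lem: plane} and the definition of $\lambda$ give $\ell(\hx,\hw)\leq\ell(x,w)$.

Let $m\in[x,z]$ have comparison point $\hhm\in[\hx,\hz]$, and let $\bar m$ be its comparison point in a comparison triangle $\Delta(\bar x,\bar z,\bar w)$ for $\Delta(x,z,w)$. Then
\begin{equation}\label{eq: two legs}
\ell(y,m)\geq\ell(\hy,\hhm)\,,\qquad \ell(m,w)\geq\ell(\bar m,\bar w)\geq\ell(\hhm,\hw)\,.
\end{equation}
The first two inequalities are \eqref{eq: comparison}. The last follows from \eqref{eq: Stewart}, since $\ell(\bar x,\bar w)\geq\ell(\hx,\hw)$ and the other side lengths of $\Delta(\bar x,\bar z,\bar w)$ and $\Delta(\hx,\hz,\hw)$ agree.

The segment $[\hx,\hz]$ lies weakly to the right of $[\hy,\hw]$ at the time of $\hy$, and strictly to its left at the time of $\hz$. Hence the two segments meet at a point $\ho\neq\hz$. If $\hhm\gg\ho$, then $\hy\ll\hhm\ll\hw$, so \eqref{eq: two legs} gives $y\ll m\ll w$ and
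\[
\ell(y,w)\geq\ell(y,m)+\ell(m,w)\geq\ell(\hy,\hhm)+\ell(\hhm,\hw)\,.
\]
As $\hhm\to\ho$, the right-hand side tends to $\ell(\hy,\hw)=\lambda$.
\end{proof}

\subsection{First variation and hinge comparison}

On a Ptolemaic spacetime, the formula in (F3) holds for distant points too. The reason is the Lorentzian counterpart of the convexity of distance functions on Ptolemaic metric spaces \cite[Section 2]{FLS}, see also \cite[Lemma 4.5]{RXZ}.

\begin{lemma}[First variation]\label{lem: variation}
Let $M$ be Ptolemaic and let $P\in T_mM$ point to $p$. Then $\rho(\cdot,p)$ is differentiable at $m$, with differential $-g(P,\cdot)/\|P\|$.
\end{lemma}

\begin{proof}
By time reversal we may assume $m\ll p$. Choose $m\ll r\ll s\ll p$ on the geodesic defined by $P$, with $r,s$ in the neighbourhood $V$ of (F3). Then $\ell(\cdot,r)$ and $\ell(\cdot,s)$ both have differential $-g(P,\cdot)/\|P\|$ at $m$. Every $x$ near $m$ satisfies $x\ll r$, and hence
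\[
1\leq\frac{\ell(x,p)-\ell(x,s)}{\ell(s,p)}\leq\frac{\ell(x,s)-\ell(x,r)}{\ell(r,s)}\,.
\]
The first inequality is the reverse triangle inequality. The second is \eqref{eq: Ptolemy} for $x\ll r\ll s\ll p$, rearranged using $\ell(r,p)=\ell(r,s)+\ell(s,p)$. At $x=m$, the right-hand side has value $1$ and differential zero. The same is therefore true of the middle term, which proves the claim.
\end{proof}

We come to the key step. First-order expansions of the metric Ptolemy inequality were used in \cite[Section 4]{FLS} to prove uniqueness of geodesics. The vector $W$ below is familiar from the proof of the Ptolemy inequality by inversion, cf.\ \cite[Lemma 3.11]{RXZ}. Here it arises as a gradient.

\begin{proposition}[Global hinge comparison]\label{prop: hinge}
Let $M$ be Ptolemaic, let $m,p,q$ be pairwise timelike related, and let $P,Q\in T_mM$ point to $p,q$, respectively. Then
\[
\rho(p,q)^2\leq(P-Q)^2\,.
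\]
\end{proposition}

\begin{proof}
Say $p\ll q$, and put $a:=\rho(m,p)=\|P\|$ and $b:=\rho(m,q)=\|Q\|$. Let $u\in T_mM$ be a future-directed unit timelike vector and set $m_\eps:=\exp_m(\eps u)$. For small $\eps>0$ we have $\ell(m,m_\eps)\geq\eps$, and the four points are ordered in one of the following ways:
\[
m\ll m_\eps\ll p\ll q\,,\qquad p\ll m\ll m_\eps\ll q\,,\qquad p\ll q\ll m\ll m_\eps\,.
\]
In each case $\ell(m,m_\eps)\,\ell(p,q)$ is one of the two products on the right of \eqref{eq: Ptolemy}, so
\[
\eps\,\rho(p,q)\leq\bigl|a\,\rho(m_\eps,q)-b\,\rho(m_\eps,p)\bigr|\,.
\]
Both sides vanish at $\eps=0$. Dividing by $\eps$ and letting $\eps\to0$, we get from Lemma \ref{lem: variation} that
\begin{equation}\label{eq: key}
0<\rho(p,q)\leq|g(W,u)|\,,\qquad\text{where }W:=\frac ba\,P-\frac ab\,Q\,.
\end{equation}

Since \eqref{eq: key} holds for every $u$, the vector $W$ is timelike. Indeed, a spacelike or zero vector is orthogonal to some $u$. A null vector is a multiple of $e_0+e_1$ in a suitable orthonormal basis, and $g(e_0+e_1,u)=e^{-\theta}$ is arbitrarily small for $u=\cosh(\theta)e_0+\sinh(\theta)e_1$. We may thus take $u=\pm W/\|W\|$ in \eqref{eq: key}, which yields
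\[
\rho(p,q)^2\leq W^2=b^2-2g(P,Q)+a^2=(P-Q)^2\,.\qedhere
\]
\end{proof}

\subsection{From hinges to triangles}

That hinge comparison implies triangle comparison is known in much greater generality \cite[Theorem 5.1]{BKR}, and comparing signed squared distances goes back to \cite{AB}. In our setting a direct argument is short. Given $p,q\in M$ and $\bp,\bq\in\Mink$, we say that $(p,q)$ \emph{dominates} $(\bp,\bq)$ if $\ell(p,q)\geq\ell(\bp,\bq)$ and $\ell(q,p)\geq\ell(\bq,\bp)$.

\begin{lemma}[Comparison along a geodesic]\label{lem: along}
Let $M$ be Ptolemaic. Let $\gamma:[0,1]\to M$ and $\bg:[0,1]\to\Mink$ be affinely parametrised, future-directed maximising geodesics of the same length $L>0$. Let $p\in M$, and let $\bp\in\Mink$ be timelike related to $\bg_0$ and $\bg_1$. If $(p,\gamma_t)$ dominates $(\bp,\bg_t)$ for $t=0$ and $t=1$, then it does so for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
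By hypothesis, $\rho(p,\gamma_i)^2\geq(\bp-\bg_i)^2>0$ for $i=0,1$. Suppose first that $t\in(0,1)$ and $p\ll\gamma_t$, and let $P\in T_{\gamma_t}M$ point to $p$. The vectors $A:=-t\dot\gamma_t$ and $B:=(1-t)\dot\gamma_t$ point to $\gamma_0$ and $\gamma_1$, and $(1-t)A+tB=0$. Using \eqref{eq: Stewart} in $T_{\gamma_t}M$, then Proposition \ref{prop: hinge}, and finally the hypothesis and \eqref{eq: Stewart} in $\Mink$, we find
\begin{align*}
\ell(p,\gamma_t)^2=P^2&=(1-t)(P-A)^2+t(P-B)^2-t(1-t)L^2\\
&\geq(1-t)\,\rho(p,\gamma_0)^2+t\,\rho(p,\gamma_1)^2-t(1-t)L^2\\
&\geq(\bp-\bg_t)^2\,.
\end{align*}
Together with the hypothesis at the endpoints, this shows that for every $t\in[0,1]$,
\begin{equation}\label{eq: dichotomy}
\ell(p,\gamma_t)=0\qquad\text{or}\qquad\ell(p,\gamma_t)\geq\ell(\bp,\bg_t)\,.
\end{equation}

Now let $s\in[0,1]$ be such that $\delta:=\ell(\bp,\bg_s)>0$. Then $\ell(\bp,\bg_t)\geq\delta$ for $t\in[s,1]$. By \eqref{eq: dichotomy}, the continuous function $t\mapsto\ell(p,\gamma_t)$ takes no value in $(0,\delta)$ on $[s,1]$. It is at least $\delta$ at $t=1$, hence also at $t=s$. Thus $\ell(p,\gamma_s)\geq\ell(\bp,\bg_s)$ for all $s\in[0,1]$. Reversing the time orientations and the parametrisations gives $\ell(\gamma_s,p)\geq\ell(\bg_s,\bp)$.
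\end{proof}

Two applications of this lemma complete the argument.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Proposition \ref{prop: npc} shows that (ii) implies (i). Let $M$ be Ptolemaic, and let $p,q$ lie on the sides of a timelike triangle $\Delta(x,y,z)$. We show that $(p,q)$ dominates the pair $(\bp,\bq)$ of comparison points. This claim is symmetric in $p$ and $q$.

If $p$ and $q$ are taken on the same side, the time separations agree. If $p$ is a vertex and $q$ lies on the opposite side, Lemma \ref{lem: along} applies. So the claim holds whenever one of the two points is a vertex.

In the remaining case, $p$ and $q$ are interior points of different sides. One of them, say $p$, is then interior to $[x,y]$ or $[y,z]$, so $\bp$ is timelike related to each of $\bar x,\bar y,\bar z$. We already know the claim for $p$ and each vertex. Hence Lemma \ref{lem: along} applies to $p$ and the side containing $q$.
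\end{proof}

\begin{remark}[Uniqueness of geodesics and sectional curvature]
Two intermediate results of \cite{RXZ}, not used above, are quickly recovered for globally hyperbolic Ptolemaic spacetimes. Maximising timelike geodesics are unique, because Lemma \ref{lem: variation} determines $P$ from the function $\rho(\cdot,p)$. Furthermore, let a timelike plane $\Pi\subseteq T_mM$ be spanned by a past-directed timelike vector $P$ and a future-directed timelike vector $Q$. With the sign convention of \cite{RXZ} for the sectional curvature $K$, the classical expansion in normal coordinates reads
\[
\ell\bigl(\exp_m(\eps P),\exp_m(\eps Q)\bigr)^2=\eps^2(P-Q)^2+\frac{\eps^4}{3}K(\Pi)\bigl(g(P,Q)^2-P^2Q^2\bigr)+O(\eps^5)
\]
as $\eps\searrow0$. Since $g(P,Q)^2>P^2Q^2$, Proposition \ref{prop: hinge} gives $K(\Pi)\leq0$.
\hfill$\blacksquare$
\end{remark}

\end{document}
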